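# Moments of time-average quantities of chaotic systems from an optimal number of adjoint evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many forward and adjoint solutions are needed to obtain the moments of a time-average quantity that depends on $m$ Gaussian parameters. The sensitivity-enhanced polynomial chaos expansion (se-gPC) of order $p$ needs $\sim m^{p-1}$ solutions, and Monte Carlo needs $\sim\varepsilon^{-2}$ to reach relative accuracy $\varepsilon$. We derive a multi-index estimator that obtains the variance and the higher central moments without computing the expansion. For a polynomial of degree $p$, the resulting cost is of order
$$\min\{\varepsilon^{-2},\ m^{p-1},\ \varepsilon^{-2+2/p}+\Lambda_p\},$$
where $\Lambda_p=m^{(p-1)/2}$ for odd $p$ and $\Lambda_p=m^{(p-2)/4}/\varepsilon$ for even $p$. We prove that no method, adaptive or not, computes the variance at a lower order of cost, for any $p$, $m$ and $\varepsilon$. For multilinear expansions the term $\Lambda_p$ disappears, so the cost is bounded independently of $m$ at every order. Truncation error, adjoint bias and finite-time fluctuations are shown to enter without amplification by $m$.

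## I. INTRODUCTION

Design decisions for chaotic systems rest on long-time averages, and these averages inherit the uncertainty of the system parameters. Each sample of such a quantity of interest (QoI) requires a long simulation. The cost of uncertainty quantification (UQ) is therefore measured by the number of simulations.

A generalized polynomial chaos (gPC) expansion [1] of order $p$ in $m$ variables has $\sim m^p$ coefficients. Sparse grids [2] and gradient-enhanced sparse regression [3] are common ways of computing them. In se-gPC [4,5], one adjoint solution supplies $m$ equations for the coefficients, which lowers the cost to $\sim m^{p-1}$. Kantarakias and Papadakis [6] brought this method to chaotic systems by deriving a frequency-domain adjoint for the shadowing problem [7]. They used it to compute means and standard deviations for the Kuramoto–Sivashinsky equation. Their cost is independent of $m$ for $p=1$ only.

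For $p=2$ the variance reduces to the Frobenius norm of a Hessian, and randomized linear algebra can be applied [8]. The Hutch++ estimator [9] and the recent non-adaptive Hutch# estimator [10] reach relative accuracy $\varepsilon$ with an optimal $O(1/\varepsilon)$ matrix–vector products. For tensors of order three or more, the estimators known to us use independent rank-one probes and converge at the Monte Carlo rate [11,12]. Moreover, for $p\ge3$ the gPC coefficients are Gaussian averages of derivative tensors, so they cannot be probed directly. The best general bound on the cost that we know of is thus $\min\{\varepsilon^{-2},m^{p-1}\}$.

In this paper we determine the optimal cost of the variance for every $p$, $m$ and $\varepsilon$, up to constants that depend on $p$. For every $p\ge3$ it improves on the bound above by a power of $m$ over a polynomial range of accuracies. For example, with $p=3$ and $\varepsilon=1/m$, both se-gPC and Monte Carlo need $\sim m^2$ evaluations, while the optimal number is $\sim m^{4/3}$.

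The estimator rests on one observation. Averaging over probes in each of the $k$ slots of a tensor reduces the variance of a mixed difference by the product of all $k$ sample sizes. The adjoint supplies one slot free of charge, so the cost involves only $k-1$ of them. For $k=2$ this is the mechanism of Hutch# [10]. The telescoping construction comes from Smolyak's method [2] and multi-index Monte Carlo [13], and the shape of the index set follows optimized sparse grids [14].

The paper is organized as follows. Section II defines the problem and states the main result. The estimator is derived in Sec. III, and its optimality is proved in Sec. IV. Section V treats the inexact sensitivities that arise in chaotic systems, and Sec. VI concludes.

## II. THE COST OF SENSITIVITY-ENHANCED UNCERTAINTY QUANTIFICATION

Let $d\boldsymbol u/dt=\boldsymbol F(\boldsymbol u;\boldsymbol s)$ be a dynamical system whose parameters $\boldsymbol s$ depend on a vector $\xi\in\mathbb R^m$ with the standard Gaussian law $\gamma$. The QoI is
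$$\overline J(\xi)=\lim_{T\to\infty}\frac1T\int_0^TJ(\boldsymbol u,\boldsymbol s(\xi))\,dt .$$
Until Sec. V we adopt the approximation that underlies gPC of order $p$: the QoI is a polynomial $f$ of total degree at most $p$, and its gradient is computed exactly. An *evaluation* is one forward and one adjoint solution at a chosen point $\xi$. It returns $f(\xi)$ and $\nabla f(\xi)$.

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|_q$ for the $L^q$ norm. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on $p$ and on the order $r$ of the moment considered.

The gPC coefficients of order $k$ form the symmetric tensor $H_k=\mathbb E\,\nabla^kf(\xi)$, and
$$\sigma^2:=\operatorname{Var}f=\sum_{k=1}^p\frac{|H_k|^2}{k!}. \tag{1}$$
We use two standard inequalities, valid for $q\ge2$. The first is hypercontractivity [15]: a polynomial $P$ of degree at most $p$ in independent Gaussian variables satisfies
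$$\|P\|_q\le(q-1)^{p/2}\|P\|_2 . \tag{2}$$
The second is the Marcinkiewicz–Zygmund inequality: if the $Y_i$ are independent and centered, possibly after conditioning on other variables, then
$$\Big\|\sum_iY_i\Big\|_q\le C_q\Big(\sum_i\|Y_i\|_q^2\Big)^{1/2}. \tag{3}$$

Let $n_{\rm var}$ be the least number of evaluations with which some algorithm returns, for every $f$, a number within $\varepsilon\sigma^2$ of $\sigma^2$ with probability at least $2/3$. The algorithm may be randomized, and it may choose each point after seeing the earlier results. Define $n_{\rm mean}$ in the same way, for the mean and the tolerance $\varepsilon\sigma$. Put
$$j_*=\Big\lfloor\frac{p-1}2\Big\rfloor,\qquad \kappa_*=p-2j_*\in\{1,2\},\qquad \Lambda_p=\varepsilon^{-2}\big(\varepsilon^2m^{j_*}\big)^{1/\kappa_*}.$$
This is the quantity $\Lambda_p$ of the abstract.

**Theorem 1.** *For all $p\ge1$, $m\ge1$ and $0<\varepsilon\le1/2$,*
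$$n_{\rm var}\asymp\min\{\varepsilon^{-2},\ m^{p-1},\ \varepsilon^{-2+2/p}+\Lambda_p\}, \tag{4}$$
$$n_{\rm mean}\asymp\min\{\varepsilon^{-2},\ m^{\lfloor p/2\rfloor}\}. \tag{5}$$
*The upper bounds are attained with all points chosen in advance. For each fixed $r\ge2$, the $r$th central moment can be computed to within $\varepsilon\sigma^r$, with probability at least $2/3$, at the cost (4).*

The main content is (4) for $p\ge3$. For $p=2$ it agrees with the known matrix results [9,10]. Equation (5) is included for completeness.

Writing $\varepsilon^{-2}=m^\rho$, Table I lists the exponent of $m$ in (4). For $p\ge3$ it is strictly below the earlier exponent $\min\{\rho,p-1\}$ throughout $j_*<\rho<p$. At $\rho=p/2$ the cost is the square root of that of se-gPC.

| Range | Optimal exponent | Attained by |
|---|---|---|
| $0<\rho\le j_*$ | $\rho$ | Monte Carlo |
| $j_*\le\rho\le p/2$, $p$ odd | $j_*$ | Sec. III |
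| $j_*\le\rho\le p/2$, $p$ even | $(\rho+j_*)/2$ | Sec. III |
| $p/2\le\rho\le p$ | $\rho(p-1)/p$ | Sec. III |
| $\rho\ge p$ | $p-1$ | full expansion |

*Table I. Exponent of $m$ in the optimal cost of the variance.*

The first two upper bounds in (4) are classical. By (2) and (3), the $r$th sample central moment of $n$ independent values has root-mean-square error $\lesssim n^{-1/2}\sigma^r$, and the sample mean has error $n^{-1/2}\sigma$. Also, $\nabla f$ has degree at most $p-1$. It is therefore determined by its values at the $\binom{m+p-1}{p-1}$ points with nonnegative integer coordinates summing to at most $p-1$.

If $\varepsilon^{-2}<m^{j_*}$, then $\Lambda_p>\varepsilon^{-2}$ and these two bounds give the upper bound in (4). In Sec. III we may therefore assume
$$\varepsilon^{-2}\ge m^{j_*}. \tag{6}$$

## III. MULTI-INDEX ADJOINT ESTIMATOR

For independent standard Gaussian *probes* $\omega_1,\dots,\omega_k\in\mathbb R^m$, let $H_k[\omega]$ be the contraction of $H_k$ with $\omega_1\otimes\dots\otimes\omega_k$. Then
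$$|H_k|^2=\mathbb E_\omega H_k[\omega]^2,\qquad H_k[\omega]=\mathbb E_z\nabla^kf(z)[\omega],\qquad z\sim\gamma .$$
We first express $\nabla^kf(z)[\omega]$ through gradients. We then discretize the averages over $z$ and over $\omega$. Throughout, $q=2r$.

### A. Directional derivatives from gradients

For angles $\varphi=(\varphi_1,\dots,\varphi_{k-1})$, define
$$\xi(\varphi)=z\prod_{i<k}\cos\varphi_i+\sum_{i<k}\omega_i\sin\varphi_i\prod_{i'<i}\cos\varphi_{i'} . \tag{7}$$
The squares of the coefficients of $z,\omega_1,\dots,\omega_{k-1}$ sum to one. The Taylor series of $\xi(\varphi)$ is $z+\sum_i\varphi_i\omega_i$, up to terms divisible by some $\varphi_i^2$. Hence the mixed derivative $\partial_{\varphi_1}\cdots\partial_{\varphi_{k-1}}$ of $\omega_k\cdot\nabla f(\xi(\varphi))$ at zero equals $\nabla^kf(z)[\omega]$.

The function being differentiated is a trigonometric polynomial of degree at most $p-1$ in each angle. Interpolation at $2p-1$ equispaced values of each angle gives
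$$\nabla^kf(z)[\omega]=\sum_\varphi c_\varphi\;\omega_k\cdot\nabla f(\xi(\varphi)). \tag{8}$$
The sum has $(2p-1)^{k-1}$ terms, and the coefficients $c_\varphi$ depend only on $p$ and $k$.

The evaluation points in (8) do not involve $\omega_k$, so the same evaluations serve for any number of probes in that slot. We call it the *free slot*. By symmetry, any slot can be made free.

The Hermite expansion gives
$$\|\nabla^kf(z)[\omega]\|_2^2=\sum_{i\ge k}\frac{|H_i|^2}{(i-k)!}\le p!\,\sigma^2 .$$
By (2) and Jensen's inequality,
$$\|H_k[\omega]\|_q\le\|\nabla^kf(z)[\omega]\|_q\lesssim\sigma . \tag{9}$$

### B. Integration over the base point

Signed cubature rules with the number of nodes stated below are known [16,17]. For Sec. V we also need control of the weights and of the law of the nodes, so we give a construction. It uses codes as in [18] and a random spherical–radial form as in [19].

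**Lemma 1.** *For each $j\ge0$ there is a random rule $\sum_\nu w_\nu P(z_\nu)$ that equals $\mathbb EP(\xi)$ for every polynomial $P$ of degree at most $2j+1$. It has $O(m^j)$ nodes and weights $|w_\nu|=O(m^{-j})$. Each node has density $O(1)$ with respect to $\gamma$. The constants depend only on $j$.*

*Proof.* For $j=0$, take the nodes $\pm z$ with $z\sim\gamma$ and weights $1/2$. Now let $j\ge1$.

For $n=2^a-1\ge2j+1$ there is a list of $2(n+1)^j$ vectors in $\{\pm1\}^n$ in which any $2j+1$ coordinates are independent and uniform [20]. For each $h=1,\dots,j$, this yields such a list in $\{\pm1\}^{hm}$ of size $\asymp m^j$. Split each vector into $h$ blocks of length $m$, and let $y$ be the sum of the blocks divided by $\sqrt h$.

Up to degree $2j+1$, the moments of $y$ are those obtained from fully independent signs. The odd moments of a coordinate vanish. Its moment of order $2i\ge2$ is a polynomial in $1/h$ of degree at most $i-1$, with constant term $(2i-1)!!$. The average of $P(y)$ is therefore a polynomial in $1/h$ of degree at most $j-1$, with constant term $\mathbb EP(\xi)$. Extrapolating from $h=1,\dots,j$ to $1/h=0$ gives an exact rule $(v_\nu,y_\nu)$ with $O(m^j)$ nodes, $|v_\nu|=O(m^{-j})$ and $|y_\nu|^2\le jm$.

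Discard zero nodes, and give each of $\pm y_\nu/|y_\nu|$ the weight $v_\nu|y_\nu|^{2j}/(2\mathbb E|\xi|^{2j})$. These weights are $O(m^{-j})$ because $\mathbb E|\xi|^{2j}\ge m^j$. The new rule gives the exact mean over the unit sphere for homogeneous polynomials of degree $2j$. It is exact for lower even degrees, on multiplying by powers of the squared radius, and for odd degrees by symmetry. Apply a uniformly random orthogonal transformation to its nodes.

The mean of $P$ over the sphere of radius $\sqrt t$ is a polynomial in $t$ of degree at most $j$. For $i=0,\dots,j$, draw $t_i$ from the $\chi^2_m$ law conditioned on the interval $[m+2i\sqrt m,\ m+(2i+1)\sqrt m]$. Each interval has probability bounded below uniformly in $m$, since this probability is positive for every $m$ and has a positive limit.

Let $P_i$ be the Lagrange basis for the points $t_i$. Use the spherical rule at radius $\sqrt{t_i}$, multiplied by $\mathbb E_\xi P_i(|\xi|^2)$. These factors are bounded, because the $t_i$ are $\sqrt m$ apart, they lie within $O(\sqrt m)$ of $m$, and $(|\xi|^2-m)/\sqrt m$ has bounded moments. The resulting rule is exact. Each node has the law $\gamma$ conditioned on an event of probability bounded below. ∎

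Taking $j=\lfloor p/2\rfloor$ gives the remaining upper bound in (5).

### C. Mixed differences

Give each of $k$ slots its own sequence of independent probes, and let $F(\omega_1,\dots,\omega_k)$ be square integrable. In slot $i$, let $A_{i,l}$ denote averaging over the first $2^l$ probes, and set $A_{i,-1}=0$. For a *level* $\ell\in\mathbb N_0^k$, define
$$\Delta_\ell=\prod_{i=1}^k\big(A_{i,\ell_i}-A_{i,\ell_i-1}\big),\qquad |\ell|=\sum_i\ell_i,\qquad \ell^*=\max_i\ell_i .$$
Computing $\Delta_\ell F$ requires the values of $F$ on a grid of $2^{|\ell|}$ tuples of probes.

**Lemma 2.** *We have $\|\Delta_\ell F\|_2\le2^{-|\ell|/2}\|F\|_2$, also when $F$ depends on further random variables that are independent of the probes. For nonrandom $F$, $\sum_\ell\Delta_\ell F=\mathbb EF$ in $L^2$.*

*Proof.* Consider one slot and $l\ge1$. The difference equals $2^{-l}$ times the sum over the second half of the probes minus the sum over the first half. Its second moment is $2^{-l}\operatorname{Var}F\le2^{-l}\mathbb EF^2$. For $l=0$ the second moment is $\mathbb EF^2$. Applying this to each slot in turn, conditionally on everything else, proves the bound.

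The series therefore converges absolutely. Its sum over $\ell^*\le l$ is the average of $F$ over a full grid. Tuples that share no probe are independent, so this average has mean $\mathbb EF$ and variance at most $k2^{-l}\|F\|_2^2$. ∎

### D. Allocation of evaluations

Fix $k\ge2$, and put $j=\lfloor(p-k)/2\rfloor$ and $M=m^j$. The rule of Lemma 1 integrates $\nabla^kf$ exactly with $O(M)$ nodes, and $M\le\varepsilon^{-2}$ by (6). Let $L\ge0$ be the least integer with $M2^{kL}\ge\varepsilon^{-2}$. For each level define
$$a=\ell^*-L,\qquad b=|\ell|-kL,\qquad N_\ell=M\,2^{a/2-b}. \tag{10}$$

We approximate $H_k[\omega]$ by a function $G_{k,\ell}(\omega)$, chosen as follows.

- If $N_\ell\ge M$, integrate (8) over $z$ with the rule of Lemma 1.
- If $1\le N_\ell<M$, average (8) over $\lceil N_\ell\rceil$ independent points $z\sim\gamma$.
- If $N_\ell<1$, set $G_{k,\ell}=0$.

The base points are independent of the probes, and the same base points are used for all tuples of a given level. The free slot is one with $\ell_i=\ell^*$.

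Call a level *active* if $N_\ell\ge1$, and put $n_\ell=\min\{N_\ell,M\}$. Tabulating $G_{k,\ell}$ on the grid of an active level takes $\lesssim n_\ell2^{|\ell|-\ell^*}$ evaluations. Since $\ell^*\le|\ell|$, active levels satisfy $2^{|\ell|}\le(M2^{kL})^2\lesssim\varepsilon^{-4}$. There are thus finitely many, and the arithmetic is polynomial in $m$ and $1/\varepsilon$.

By (3) and (9),
$$\|G_{k,\ell}-H_k[\omega]\|_q\lesssim\sigma e_{k,\ell},\qquad\|G_{k,\ell}\|_q\lesssim\sigma, \tag{11}$$
where $e_{k,\ell}=0$ if $N_\ell\ge M$, and $e_{k,\ell}=\min\{1,N_\ell^{-1/2}\}$ otherwise.

For $k=1$, put $M=m^{j_*}$ and compute $H_1=\mathbb E\nabla f$ once by Lemma 1. Set $G_{1,\ell}(\omega)=\omega\cdot H_1$ and $e_{1,\ell}=0$ when $2^\ell\le\varepsilon^{-2}$. Otherwise set $G_{1,\ell}=0$ and $e_{1,\ell}=1$. Then (11) holds in this case too.

**Lemma 3.** *For each $k$,*
$$\sum_\ell2^{-|\ell|/2}e_{k,\ell}\lesssim\varepsilon, \tag{12}$$
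*and all the tables of order $k$ require $\lesssim\varepsilon^{-2}(\varepsilon^2M)^{1/k}$ evaluations.*

*Proof.* Both claims are immediate for $k=1$, so let $k\ge2$.

A level contributes to (12) only if $b>a/2$. Since $b\le ka$, this forces $a\ge1$. Each $\ell_i-L$ then lies in $(-(k-1)a,\,a]$, so at most $(ka)^k$ contributing levels share a value of $a$. Each contributes at most
$$2^{-|\ell|/2}N_\ell^{-1/2}=(M2^{kL})^{-1/2}\,2^{-a/4}\le\varepsilon\,2^{-a/4}.$$
Summing over $a$ proves (12).

For the cost, note that
$$n_\ell2^{|\ell|-\ell^*}=M2^{(k-1)L}\min\{2^{b-a},\,2^{-a/2}\}.$$
A level is determined by $a$ and the gaps $g_i=\ell^*-\ell_i\ge0$. With $g=\sum_ig_i$ we have $b-a=(k-1)a-g$.

For $a\le0$ the minimum is at most $2^a2^{-g}$. For $a>0$, bound it by the geometric mean of its two entries with weights $1/(4k)$ and $1-1/(4k)$. This gives at most $2^{-a/8}2^{-g/(4k)}$. Both bounds are summable over $a$ and the gaps. The total cost is therefore
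$$\lesssim M2^{(k-1)L}\lesssim\varepsilon^{-2}(\varepsilon^2M)^{1/k}. \qquad ∎$$

Since $\varepsilon^2M\le1$ and $k\le p-2j$, the cost in Lemma 3 is $\lesssim\Phi(p-2j)$, where
$$\Phi(\kappa)=\varepsilon^{-2}m^{-1/2}\big(\varepsilon^2m^{p/2}\big)^{1/\kappa}. \tag{13}$$
The function $\Phi$ is monotone, and $\kappa_*\le p-2j\le p$. Its end values are $\Phi(\kappa_*)=\Lambda_p$ and $\Phi(p)=\varepsilon^{-2+2/p}$. All orders together therefore cost $\lesssim\varepsilon^{-2+2/p}+\Lambda_p$ evaluations.

### E. Variance and higher moments

The estimator of the variance is the finite sum
$$\widehat V=\sum_{k=1}^p\frac1{k!}\sum_{\ell\in\mathbb N_0^k}\Delta_\ell\big(G_{k,\ell}^2\big). \tag{14}$$
By (1) and Lemma 2, $\sigma^2$ is the same sum with $H_k[\omega]$ in place of $G_{k,\ell}$. Lemma 2, Hölder's inequality, (11) and (12) give
$$\|\widehat V-\sigma^2\|_2\le\sum_{k,\ell}2^{-|\ell|/2}\,\big\|G_{k,\ell}-H_k[\omega]\big\|_4\,\big\|G_{k,\ell}+H_k[\omega]\big\|_4\lesssim\varepsilon\sigma^2 .$$

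For the $r$th central moment we use the diagram formula [15]. It expresses $\mathbb E(f-\mathbb Ef)^r$ as a fixed linear combination of full contractions of $r$ tensors $H_{k_1},\dots,H_{k_r}$, with $1\le k_v\le p$. Each contraction corresponds to a multigraph without loops, in which vertex $v$ has degree $k_v$.

Assign a probe to each edge. The contraction is then the expectation of $\prod_vH_{k_v}[\omega_v]$, where $\omega_v$ lists the probes on the edges at $v$. Treat the edges as slots, and let $\ell|_v$ be the restriction of a level $\ell$ to the edges at $v$. We estimate the contraction by
$$\sum_\ell\Delta_\ell\prod_{v=1}^rG_{k_v,\ell|_v}(\omega_v). \tag{15}$$
Only finitely many terms are nonzero. The table at vertex $v$ depends only on $\ell|_v$, so it is computed once, and Lemma 3 bounds the cost.

Replace the factors in (15) one at a time and apply Hölder's inequality with $q=2r$. The root-mean-square error is
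$$\lesssim\sigma^r\sum_v\sum_\ell2^{-|\ell|/2}e_{k_v,\ell|_v}\lesssim\varepsilon\sigma^r .$$
In the last step, the sums over edges not at $v$ are geometric series, and the remaining sum is (12).

Rescaling $\varepsilon$ by a constant and applying Chebyshev's inequality proves all the upper bounds of Theorem 1.

## IV. OPTIMALITY OF THE ESTIMATOR

We draw $f$ at random and show that every deterministic algorithm with too few evaluations succeeds with probability below $2/3$. Averaging over the random choices of an algorithm extends this to randomized methods. At least one evaluation is always necessary. We may therefore assume that $m$ and $1/\varepsilon$ exceed any fixed constant, since otherwise the claimed bounds are $O(1)$.

We use a conditioning argument familiar from matrix–vector lower bounds [21,22]. Suppose that linear functionals of a standard Gaussian vector $W$ are observed, each chosen in the light of the earlier answers. Given the answers, the projection of $W$ on the orthogonal complement of these functionals is standard Gaussian on that complement. This follows by induction: after orthogonalization, each new functional reveals one coordinate of a standard Gaussian vector.

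### A. Multilinear responses

Take $p$ disjoint blocks $x_1,\dots,x_p\in\mathbb R^d$ of the variables, where $pd\le m$. Let $f=W[x_1,\dots,x_p]$, where the tensor $W$ has $d^p$ independent standard Gaussian entries. Then $\sigma^2=|W|^2$, and one evaluation is determined by $pd$ linear functionals of $W$.

After $n\le d^{p-1}/(2p)$ evaluations, $|W|^2$ is a known number plus a $\chi^2_K$ variable with $K\ge d^p/2$. For $K\ge2$ this variable has density $O(K^{-1/2})$. Also $|W|^2\le10d^p$ with probability at least $9/10$. The probability of success is therefore at most
$$\tfrac1{10}+O(\varepsilon d^{p/2}).$$
Choosing $d=\min\{\lfloor m/p\rfloor,\lfloor(c/\varepsilon)^{2/p}\rfloor\}$ with $c$ small gives
$$n_{\rm var}\gtrsim\min\{\varepsilon^{-2+2/p},\,m^{p-1}\}. \tag{16}$$

If $p\le2$ or $\varepsilon^{-2}\ge m^{p/2}$, then $\Lambda_p\le\varepsilon^{-2+2/p}$ by (13), and (16) is the lower bound in (4). In the remaining case $\Lambda_p\ge\varepsilon^{-2+2/p}$, and it suffices to prove
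$$n_{\rm var}\gtrsim\min\{\varepsilon^{-2},\Lambda_p\}\qquad\text{for }p\ge3,\ \ \varepsilon^{-2}<m^{p/2}. \tag{17}$$

### B. Responses with repeated variables

We prove (17) and the lower bound in (5) together. For the variance, take $j=j_*$ and $\kappa=\kappa_*$. For the mean, take $j=\lfloor p/2\rfloor$ and $\kappa=0$, where we may assume $p\ge2$. In both cases $j\ge1$.

Let $z_1,\dots,z_j\in\mathbb R^h$ be disjoint blocks of variables, and put $Z=z_1\otimes\dots\otimes z_j$. Define $x$, $y$ and $d$ as follows.

- If $\kappa=2$, then $x,y\in\mathbb R^d$ are two further blocks.
- If $\kappa=1$, then $d=1$, $x$ is one further variable, and $y=1$.
- If $\kappa=0$, then $d=1$ and $x=y=1$.

Put $X=x\otimes Z$, $Y=y\otimes Z$ and $D=dh^j$. For a $D\times D$ matrix $A$, define
$$f_A=X^\top AY .$$
This polynomial has degree at most $2j+\kappa\le p$. Its mean is zero if $\kappa\ge1$, and $\operatorname{tr}A$ if $\kappa=0$. Its value and gradient at a point are determined by the vectors $AY$ and $A^\top X$ at that point. We give these vectors to the algorithm.

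Set $B=3^{j/2}$. The Gaussian moment formulas give
$$\mathbb E\,|Z|^2ZZ^\top=(h+2)^jI,\qquad\mathbb E|Z|^4=h^j(h+2)^j\le B^2h^{2j}.$$
Let $W$ be a standard Gaussian $D\times D$ matrix, and let $\Pi$ be an orthogonal projector of rank $K$. With norms and inner products in $L^2(\gamma)$, we claim that
$$\mathbb E_W\|f_W\|_2^2\le B^2D^2,\qquad\|f_\Pi\|_2\le\frac{BD}{\sqrt d},\qquad\langle f_I,f_\Pi\rangle\ge h^jK. \tag{18}$$

The first expression equals $\mathbb E|X|^2|Y|^2=d^2\,\mathbb E|Z|^4$. For the other two, condition on $Z$. Then $f_\Pi=x^\top Sy$, where $S=(I\otimes Z)^\top\Pi(I\otimes Z)$ is a $d\times d$ matrix with $0\preceq S\preceq|Z|^2I$. Hence
$$\|f_\Pi\|_2^2=\mathbb E|S|^2\le d\,\mathbb E|Z|^4,\qquad\langle f_I,f_\Pi\rangle=\mathbb E\big(|Z|^2\operatorname{tr}S\big)=(h+2)^jK .$$
This proves (18).

The random response is $f_A$ with
$$A=A_0+\frac{\tau W}D,\qquad A_0=\frac{\sqrt d}D\,I,\qquad\tau=\frac1{16B^2}.$$
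By (18), $\|f_{A_0}\|_2\le B$. The event $\mathcal E=\{\|f_W\|_2\le4BD\}$ has probability at least $15/16$, and on it $\|f_A\|_2\le2B$.

Suppose that $n\le D/4$ evaluations are made. Let $\Pi$ project on the orthogonal complement of all the queried vectors $X$ and $Y$, so that $K\ge D/2$. The matrix $\Pi$ is orthogonal to every observed functional of $W$. Hence
$$t=\operatorname{tr}(\Pi W)/\sqrt K$$
is standard Gaussian, conditionally on the answers and on $W-t\Pi/\sqrt K$. We fix these quantities and let $t$ vary. The output of the algorithm is then constant, and by convexity $\mathcal E$ corresponds to an interval of values of $t$.

Put $\psi=f_\Pi/(D\sqrt K)$ and $\eta=(dD)^{-1/2}$. Then $df_A/dt=\tau\psi$, and (18) gives
$$\langle f_{A_0},\psi\rangle\ge\eta/\sqrt2,\qquad\|\psi\|_2\le\sqrt2\,B\eta .$$
For $\kappa\ge1$ it follows that, on $\mathcal E$,
$$\frac{d}{dt}\operatorname{Var}f_A=2\tau\langle f_A,\psi\rangle\ge2\tau\Big(\frac\eta{\sqrt2}-4\sqrt2\,\tau B^2\eta\Big)=\frac{\tau\eta}{\sqrt2}.$$
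For $\kappa=0$, the derivative of the mean is $\tau\sqrt K/D\ge\tau\eta/\sqrt2$.

On $\mathcal E$ the permitted error is $O(\varepsilon)$. Success therefore confines $t$ to an interval of length $O(\varepsilon/\eta)$, and its probability is at most $1/16+O(\varepsilon/\eta)$. Thus, for a small constant $c$, more than $D/4$ evaluations are needed whenever
$$d^2h^j\le c\,\varepsilon^{-2}.$$

Choose $h=\min\{\lfloor m/(2j)\rfloor,\lfloor(c\varepsilon^{-2})^{1/j}\rfloor\}$. For $\kappa\le1$ this gives $D\asymp\min\{\varepsilon^{-2},m^j\}$, which proves the lower bound in (5), and (17) for odd $p$.

For $\kappa=2$, also choose $d=\lfloor(c\varepsilon^{-2}/h^j)^{1/2}\rfloor$. Since $\varepsilon^{-2}<m^{j+1}$, we have $d\lesssim\sqrt m$, so the $jh+2d$ variables are available for large $m$. Then
$$D\asymp h^{j/2}/\varepsilon\asymp\min\{\varepsilon^{-2},\,m^{j/2}/\varepsilon\}.$$
This proves (17) for even $p$ and completes the proof of Theorem 1. ∎

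### C. Consequences

The dependence on $m$ in $\Lambda_p$ comes entirely from the average over the base point. This average is trivial when $f$ is harmonic, and in particular when $f$ is multilinear, meaning that no variable appears with a power above one.

**Corollary.** *For harmonic or multilinear polynomials of degree at most $p$, the optimal cost of the variance is $\asymp\min\{\varepsilon^{-2+2/p},m^{p-1}\}$. The Frobenius norm of a tensor of order $p$ and size $d\times\dots\times d$ can be computed to relative accuracy $\varepsilon$ from $\asymp\min\{\varepsilon^{-2+2/p},d^{p-1}\}$ contractions with $p-1$ vectors, and this order is optimal.*

*Proof.* Derivatives of a harmonic polynomial are harmonic, so $H_k=\nabla^kf(0)$. Section III then applies with $M=1$ and the single node $z=0$, and (6) is not needed. The lower bound (16) was proved with multilinear $f$. For a tensor $W$, apply this to $f=W[x_1,\dots,x_p]$. One evaluation of $f$ follows from $p$ contractions, and one contraction follows from one evaluation. ∎

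The example of Sec. IV A also shows that both features of the method are necessary.

*The adjoint is necessary.* Without gradients, each evaluation reveals one functional instead of $pd$. The argument for (16) then gives the lower bound $\min\{\varepsilon^{-2},m^p\}$, up to a constant. This applies to Monte Carlo, Smolyak quadrature and standard least squares alike.

*The coefficients must be bypassed.* Take $d=\lfloor m/p\rfloor$ and $n\le d^{p-1}/(2p)$. The squared $L^2$ error of any surrogate then stochastically dominates $\chi^2_K$ with $K\ge d^p/2$, while $\sigma^2/d^p\to1$ in probability as $m\to\infty$. Recovering $f$ to within $\sigma/2$ therefore requires $\gtrsim m^{p-1}$ evaluations. No choice of sampling points can lower the exponent of se-gPC for the full expansion.

## V. APPLICATION TO CHAOTIC SYSTEMS

In a chaotic system $\overline J$ is not a polynomial. The adjoint solution over a finite horizon also returns a gradient $g(\xi,\theta)$ that depends on a random initial condition $\theta$. Its average $\bar g(\xi)=\mathbb E_\theta\,g(\xi,\theta)$ may differ from $\nabla\overline J$, because shadowing sensitivities can carry a systematic error [23].

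Fix $r\ge2$ and $q=2r$, and let $\overline J$ have a weak gradient in $L^q(\gamma)$. Suppose that there are a polynomial $f$ of degree at most $p$, with variance $\sigma^2$, and numbers $\beta,\delta\in[0,1]$ such that
$$\|\nabla\overline J-\nabla f\|_q+\|\bar g-\nabla\overline J\|_q\le\beta\sigma,\qquad\|g-\bar g\|_q\le\delta\sigma . \tag{19}$$
Here $\beta$ measures truncation and adjoint bias, and $\delta$ measures the finite-time fluctuation. The algorithm uses $\delta$, but it does not need to know $f$ or $\beta$.

We replace $\nabla f$ by $g$ in (8). At an active level with $k\ge2$, we average the contribution of each base point over
$$R_\ell=\max\Big\{1,\ \big\lceil\delta^2\varepsilon^{-2}\,2^{\ell^*/2-|\ell|}/n_\ell\big\rceil\Big\}$$
initial conditions. These are independent across base points and repetitions, and they are shared by all tuples of probes at that level. For $k=1$ we use $\max\{1,\lceil\delta^2\varepsilon^{-2}/M\rceil\}$ initial conditions per node.

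**Theorem 2.** *Under (6) and (19), the resulting estimator of the $r$th central moment of $\overline J$ has root-mean-square error $\lesssim(\varepsilon+\beta)\sigma^r$. The number of evaluations is*
$$\lesssim\varepsilon^{-2+2/p}+\Lambda_p+\delta^2\varepsilon^{-2}.$$

*Proof.* By Lemma 1 and the normalization of (7), every evaluation point has density $O(1)$ with respect to $\gamma$. It is also independent of the probe in the free slot. Contracting an independent vector $v$ with that probe gives a variable with $L^q$ norm $\lesssim\|v\|_q$.

Let $k\ge2$. At an active level there are $O(n_\ell)$ base points, with weights $O(1/n_\ell)$. The systematic error $\bar g-\nabla f$ therefore changes $G_{k,\ell}$ by $\lesssim\beta\sigma$ in $L^q$.

Given the probes and the base points, the contributions of $g-\bar g$ from different initial conditions are independent and centered. By (3), they change $G_{k,\ell}$ by $\lesssim\delta\sigma(n_\ell R_\ell)^{-1/2}$. Thus (11) holds with $e_{k,\ell}$ replaced, at active levels, by
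$$e'_{k,\ell}=e_{k,\ell}+\beta+\delta(n_\ell R_\ell)^{-1/2}.$$
The choice of $R_\ell$ gives
$$\sum_\ell2^{-|\ell|/2}e'_{k,\ell}\lesssim\varepsilon+\beta+\varepsilon\sum_\ell2^{-\ell^*/4}\lesssim\varepsilon+\beta .$$
The repetitions add $\lesssim\delta^2\varepsilon^{-2}\sum_\ell2^{-\ell^*/2}\lesssim\delta^2\varepsilon^{-2}$ evaluations. For $k=1$ the same argument gives an additional error $\lesssim(\beta+\varepsilon)\sigma$ at each level and the same additional cost.

The initial conditions are independent of the probes, so Lemma 2 still applies. Section III E now gives the stated error with respect to the central moment of $f$.

Finally, the Gaussian Poincaré inequality in $L^q$ [24] gives
$$\|(\overline J-f)-\mathbb E(\overline J-f)\|_q\lesssim\|\nabla\overline J-\nabla f\|_q\le\beta\sigma .$$
By Hölder's inequality, the $r$th central moments of $\overline J$ and $f$ differ by $\lesssim\beta\sigma^r$. ∎

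As an illustration, take the Kuramoto–Sivashinsky setting of [6], with $m$ random forcing amplitudes. Suppose that (19) holds with $p=3$ and $\beta\lesssim\varepsilon$. For $\varepsilon\le m^{-1/2}$, the standard deviation is then obtained to accuracy $O(\varepsilon\sigma)$ from
$$O\big(m+\varepsilon^{-4/3}+\delta^2\varepsilon^{-2}\big)$$
evaluations. The Monte Carlo term survives only with the prefactor $\delta^2$. This prefactor decreases like $1/T$ if the fluctuations decay like $T^{-1/2}$ with the horizon $T$.

## VI. CONCLUSIONS

The number of forward and adjoint solutions needed for the variance of a Gaussian polynomial chaos has been determined at every order, dimension and accuracy. The exponent $p-1$ of se-gPC is optimal for the expansion coefficients, but not for the moments. Mixed differences of probe averages, with the adjoint supplying the largest slot, attain the optimal cost (4) and give the higher central moments at the same cost. For multilinear expansions the cost is bounded independently of $m$ at every order.

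The results are theoretical, and no simulations are reported. The constants grow with $p$ and have not been optimized, so no advantage is claimed for a problem as small as the case $m=10$, $p=2$ of [6]. As in that work, cost is counted in solutions and not in integration time. Condition (19) is an assumption on the system and its adjoint solver, and it must be checked in each application.
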